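\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.91in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\F}{\mathbb F}
\newcommand{\bb}{\mathbf b}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Scal}{\mathcal S}

\title[The optimal constant in Rohrbach decompositions]{The Optimal Constant in Rohrbach Decompositions of Large Finite Groups}
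\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all but finitely many finite groups $G$, the following holds for every $h$. If $\alpha_1,\ldots,\alpha_h\geq0$ have sum $1$, then $G=A_1\cdots A_h$ for some subsets with
\[
|A_1|\leq |G|^{\alpha_1},\qquad |A_i|\leq 2|G|^{\alpha_i}\quad(2\leq i\leq h).
\]
The constant $2$ is best possible, and replaces the large absolute constant in a recent theorem of Yang. An exception, if there is one, has a composition factor in an explicit finite list of sporadic and exceptional groups. With $8$ in place of $2$ there are no exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $C\geq1$. Following \cite{Yang}, say that $G$ has property $\Dcal_C$ if, for every $h\geq1$ and all $\alpha_1,\ldots,\alpha_h\geq0$ with sum $1$, one can write
\[
G=A_1\cdots A_h,\qquad |A_1|\leq |G|^{\alpha_1},\qquad |A_i|\leq C|G|^{\alpha_i}\quad(2\leq i\leq h).
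\]
Such decompositions arise from Rohrbach's problem on small bases of finite groups \cite{Rohrbach}. No nontrivial group has property $\Dcal_C$ with $C<2$: if $h=2$ and $|G|^{\alpha_1}$ is slightly less than $2$, then $A_1$ is a single element and $A_2=G$.

Kozma and Lev treated two factors in an arbitrary group \cite{KL92}; see also \cite[Theorem~5.3]{LT}. They went on to prove $\Dcal_2$ for groups whose composition factors are cyclic or alternating \cite{KL94}. An extension by Pyber to linear and symplectic composition factors, with some absolute constant, is reported in \cite[Section~7]{BGKL}. Exact factorizations with prescribed sizes need not exist, even when the sizes are integers with product $|G|$ \cite{Bergman,Kabenyuk}.

Yang \cite{Yang} recently proved that a single constant $C$ serves for all finite groups. That proof gives $2$ for the linear groups, $3$ or $6$ for the other classical groups, and $3(3/2)^{120}$ for the exceptional families. Its overall constant is at least the order of the Monster.

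The main result here is that the optimal constant is valid for every sufficiently large group, uniformly in $h$ and in the weights.

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ such that every finite group $G$ of order at least $N_0$ has property $\Dcal_2$. More precisely, whenever $b_1,\ldots,b_h$ are positive integers with
\[
(b_1+1)\cdots(b_h+1)>2^{h-1}|G|,
\]
there are subsets $A_i\subseteq G$ with $G=A_1\cdots A_h$ and $|A_i|\leq b_i$.
\end{theorem}

Let $\Scal$ be the finite set consisting of the $21$ sporadic groups other than the Mathieu groups, the Tits group, and the simple groups
\begin{equation}\label{eq:seven}
G_2(q),\quad {}^3D_4(q),\quad F_4(q),\quad E_6(q),\quad {}^2E_6(q),\quad E_7(q),\quad E_8(q)
\end{equation}
with $q<100$.

\begin{theorem}\label{thm:simple}
The conclusion of Theorem~\ref{thm:main} holds for every finite group, of any order, with no composition factor in $\Scal$. In particular, it holds for all finite classical groups.
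\end{theorem}

\begin{theorem}\label{thm:eight}
Every finite group has property $\Dcal_8$.
\end{theorem}

We do not decide whether the finitely many remaining groups have property $\Dcal_2$, and we do not compute $N_0$. The proofs use the classification of finite simple groups.

Theorem~\ref{thm:main} is not a formal consequence of Theorem~\ref{thm:simple}, since a large group may have composition factors in $\Scal$. The additional step is to show that a quotient of bounded order can be absorbed, without loss, by a large normal section.

Section~2 sets up the covering lemmas. Section~3 improves the estimate for the two-cell Bruhat transversals of \cite{Yang}, and Section~4 applies it to the classical groups. Section~5 deals with the exceptional groups, where a small loss on the flag variety is recovered from the torus. Section~6 contains the absorption argument. The three theorems are proved in Section~7.

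\section{General decomposition lemmas}

All groups are finite and logarithms are natural. A \emph{list} is a sequence $\bb=(b_1,\ldots,b_h)$ of positive integers. Its \emph{capacity} is
\[
\kappa(\bb)=2\prod_{i=1}^h y(b_i),\qquad\text{where } y(b)=\frac{b+1}2 .
\]

\begin{definition}
Let $G$ act transitively on $\Omega$, and let $\omega\in\Omega$. A list $\bb$ \emph{covers} a nonempty set $\Delta\subseteq\Omega$ if $\Delta\subseteq A_1\cdots A_h\omega$ for some $A_i\subseteq G$ with $|A_i|\leq b_i$. The \emph{weight} $\wt(\Delta)$ is the least $M\geq1$ such that every list of capacity greater than $M$ covers $\Delta$. The set $\Delta$ is \emph{tight} if $\wt(\Delta)\leq|\Delta|$.
\end{definition}

The choice of $\omega$ is immaterial. For subsets of a group we use the regular action, and a group is tight if it is tight as a subset of itself. Thus Theorem~\ref{thm:main} asserts that large groups are tight. A tight group has property $\Dcal_2$: take $b_1=\lfloor|G|^{\alpha_1}\rfloor$ and $b_i=\lfloor2|G|^{\alpha_i}\rfloor$ for $i\geq2$.

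Three observations will be used repeatedly. First, entries equal to $1$ may be deleted; a list without them is \emph{reduced}. Second, any one further point can be covered by adding one element to any chosen $A_i$. Third,
\begin{equation}\label{eq:carry}
y(\lfloor b/c\rfloor)\geq y(b)/c\qquad(1\leq c\leq b,\ c\in\mathbb Z).
\end{equation}
So an entry $b\geq c$ can \emph{carry} an arbitrary set of $c$ elements, by which its factor is multiplied, at the cost of a factor $c$ in capacity.

The first lemma is an integer form of the extension argument of \cite[Lemma~2]{KL94} and \cite[Lemma~2.2]{Yang}.

\begin{lemma}\label{lem:split}
Let $M_1,M_2\geq1$ and $\kappa(\bb)>M_1M_2$. There are an index $j$ and positive integers $c,c'$ with $cc'\leq b_j$ such that
\[
\kappa(b_1,\ldots,b_{j-1},c)>M_1,\qquad \kappa(c',b_{j+1},\ldots,b_h)>M_2 .
\]
Consequently, if $X\subseteq G$ and $\Delta\subseteq\Omega$ is invariant under a subgroup $K$, then
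\[
\wt(X\Delta)\leq\wt(XK/K)\,\wt(\Delta).
\]
In particular, $G$ is tight if $K$ and $G/K$ are tight.
\end{lemma}

\begin{proof}
Take the largest $j\leq h$ with $Y_1=\prod_{i<j}y(b_i)\leq M_1$, and put $Y_2=\prod_{i>j}y(b_i)$. Let $c=\lfloor M_1/Y_1\rfloor$ and $c'=\max\{1,\lfloor M_2/Y_2\rfloor\}$. Both capacity bounds hold. If $Y_2\leq M_2$, then $cc'\leq M_1M_2/(Y_1Y_2)<b_j+1$. Otherwise $j<h$, and maximality gives $cc'=c<y(b_j)\leq b_j$. For the second assertion, cover $XK/K$ and $\Delta$ with the two lists and multiply the two sets in position $j$.
\end{proof}

A \emph{box} with \emph{lengths} $m_1,\ldots,m_k\geq2$ is a product $X=P_1\cdots P_k$ of progressions $P_l=\{1,x_l,\ldots,x_l^{m_l-1}\}$. Its \emph{volume} is $v=m_1\cdots m_k$. Given $1\leq b<v$, define $l,a,c,e$ by
\[
a=m_1\cdots m_{l-1}\leq b<am_l,\qquad c=\lfloor b/a\rfloor,\qquad e=\lceil m_l/c\rceil .
\]
Then $X\subseteq AX'$, where
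\[
A=P_1\cdots P_{l-1}\{1,x_l,\ldots,x_l^{c-1}\},\qquad
X'=\{1,x_l^c,\ldots,x_l^{c(e-1)}\}P_{l+1}\cdots P_k .
\]
Here $|A|\leq b$, and $X'$ is a box of volume $v'=ve/(am_l)$. We call this the \emph{cut by $b$} from the left; cuts from the right are defined symmetrically. The \emph{gain} of the cut is $v/(v'y(b))$. The cut is \emph{minimal} if no smaller $b$ leaves a box with the same lengths.

\begin{lemma}\label{lem:box}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every cut has gain at least $1$. The weight of a box is at most its volume, and solvable groups are tight.
\item A minimal cut has $b=ac$ and $v/v'\geq3b/4$, with $v/v'=b$ if $c=1$.
\item A minimal cut with $b\geq2$ has gain at least $10/9$, unless $b=c=2$ and $m_l=3$. In that case its gain is $1$ and $e=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $1\leq c<m$ one has
\begin{equation}\label{eq:ceil}
\lceil m/c\rceil\leq(m+c-1)/c\leq 2m/(c+1).
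\end{equation}
Hence $v/v'\geq a(c+1)/2\geq y(b)$. If $\kappa(\bb)>v$, successive cuts by $b_1,\ldots,b_{h-1}$ either exhaust the box or leave volume less than $b_h+1$. A composition series expresses a solvable group as a box whose volume is its order. This proves (i).

For a minimal cut, clearly $b=ac$. Also $m_l>(c-1)e$ by minimality, and $m_l>c(e-1)$ by definition. Thus $m_l\geq ce-\min\{c,e\}+1\geq3ce/4$, which gives (ii). Part (iii) follows from (ii) if $b\geq3$ or $c=1$. If $b=c=2$, the gain is $2m_l/(3\lceil m_l/2\rceil)$.
\end{proof}

Lev \cite{Lev} proved that a group of composite order has a proper subgroup of order at least the square root of its own. The next lemma is a known consequence \cite{KL92}, \cite[Theorem~5.3]{LT}.

\begin{lemma}\label{lem:two}
A list with two entries and capacity greater than $|G|$ covers the group $G$.
\end{lemma}

\begin{proof}
This is clear for solvable $G$. Otherwise take a proper subgroup $K$ of index at most $|G|^{1/2}$. The larger entry can carry a transversal for $K$ on the appropriate side. Apply induction to $K$.
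\end{proof}

We also need a standard averaging argument; compare \cite{BE}.

\begin{lemma}\label{lem:greedy}
Let $|\Omega|=n\geq2$. A list with $\prod_ib_i\geq n\log n$ covers $\Omega$. So do $(a,a')$ and $(a',a)$ when $a'\geq1+n(1+\log a)/a$.
\end{lemma}

\begin{proof}
If a set misses a proportion $\rho$ of $\Omega$, then $b$ independent random translates of it miss a proportion $\rho^b$ on average. Hence $A_h,\ldots,A_1$ can be chosen in turn to leave at most $n(1-1/n)^{b_1\cdots b_h}$ points uncovered. This gives the first assertion. For the second, assume $a\geq2$. The entries $a$ and $\lceil n(\log a)/a\rceil$ leave at most $n/a$ points, which can be covered one at a time.
\end{proof}

Yang covers a solvable subgroup together with one further element with constant $3$ \cite[Lemma~2.4]{Yang}. For orbits of $p$-groups this loss can almost always be avoided.

\begin{lemma}\label{lem:plusone}
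Let $F\subseteq\Omega$ be an orbit of a $p$-subgroup $Q\leq G$, with $|F|=u=p^k$ and $k\geq3$. Let $z\in\Omega$. Every reduced list of capacity greater than $u+1$ covers $F\cup\{z\}$, except possibly when $p=3$ and the list is $(2,b)$ or $(b,2)$. In all cases $\wt(F\cup\{z\})\leq u+2$.
\end{lemma}

\begin{proof}
Take $\omega\in F$. A subnormal chain from $Q$ to $Q_\omega$ gives $F=X\omega$ for a box $X$ with $k$ lengths equal to $p$. Suppose that $\bb$ is reduced, has capacity greater than $u+1$, and does not cover $F\cup\{z\}$. Then $h\geq2$, and no list obtained by lowering an entry of $\bb$ covers $F$.

Let $b_j$ be a largest entry. Cut $X$ by $b_1,\ldots,b_{j-1}$ from the left, and then by $b_h,\ldots,b_{j+1}$ from the right. Since no entry can be lowered, all these cuts are defined and minimal, and the remaining volume is at least $b_j$. If $g$ is the product of the gains, then $\kappa(\bb)\leq(b_j+1)u/(b_jg)$, so
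\begin{equation}\label{eq:gain}
g<1+1/b_j\leq3/2.
\end{equation}
A minimal cut by $b\geq5$ has gain at least $5/4$. Hence $b_i\leq4$ for $i\neq j$.

If $p=2$, every cut has $c=1$ and gain at least $4/3$. This forces $\bb=(2,2)$, whose capacity is too small.

Let $p\geq5$, and let $s$ cuts have gain greater than $1$. A cut of gain $1$ acts on a progression of length $3$. This must have been left by the preceding cut, which therefore had gain greater than $1$. Thus $s\geq1$ and
\[
\kappa(\bb)\leq(b_j+1)\bigl(\tfrac32\,y(\min\{b_j,4\})\bigr)^s,\qquad (10/9)^s<1+1/b_j .
\]
The second inequality gives $s\leq3$, with $b_j\leq8,4,2$ for $s=1,2,3$ respectively. In each case $\kappa(\bb)<71<u$, a contradiction.

Finally let $p=3$. If all entries are $2$, then $h>2k$, since $2(9/4)^k<3^k$. But $2k$ such entries already cover $F$. Hence $b_j\geq3$ and $g<4/3$. Every cut must then have $c=2$ and $m_l=3$. So the first cut on each side is by $2$, and any later cut is by $4$ and has gain $6/5$. By \eqref{eq:gain} there is at most one later cut, and if it occurs then $b_j=4$. If $j\in\{1,h\}$, the list is therefore one of the stated exceptions or has capacity $75/4<u$.

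If $1<j<h$, then $b_1=b_h=2$. Choose $x\in Q$ inducing a central element of order $3$ in the group induced by $Q$ on $F$. The action of $Q$ on the $\langle x\rangle$-orbits gives a box $X'$ of volume $u/3$ with $F=\{1,x\}X'\{1,x\}\omega$. After $b_j$ is lowered by one, the list $(b_2,\ldots,b_{h-1})$ still has capacity greater than $\frac49\cdot\frac34u=u/3$. It therefore covers $X'$, a contradiction.

For the last assertion, an exceptional list of capacity greater than $u+2$ has $b-1\geq2u/3$. It covers $F$ with one element to spare.
\end{proof}

\section{Bruhat transversals}

For a group $G$ of Lie type in characteristic $p$, let $B=UH$ be a Borel subgroup, with unipotent radical $U$ and torus $H$, and let $W$ be the relative Weyl group. We use the Bruhat decomposition as in \cite{Carter}. For $v\in W$, the cell $BvB/B$ is a regular orbit of an $H$-invariant subgroup $U_v\leq U$. Write
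\[
X_v=(B\cup BvB)/B .
\]
The centre acts trivially on $G/B$, so in estimating weights there we may use either a matrix group or its simple quotient.

\begin{lemma}\label{lem:projective}
The points of $\mathbb P^{n-1}(\F_q)$ form a tight $\SL_n(q)$-set.
\end{lemma}

\begin{proof}
We use the transversal of \cite[Proposition~3.1]{Yang}. Let $\alpha$ generate $\F_{q^n}^\times$ and let $d=\gcd(n,q-1)$. Multiplication by $\alpha^d$ generates a semiregular subgroup of $\PSL_n(q)$, whose orbits are represented by the points $1,\alpha,\ldots,\alpha^{d-1}$. These are linearly independent, so some element of $\SL_n(q)$ permutes them cyclically. The result is a transversal which is a box.
\end{proof}

\begin{lemma}\label{lem:twocell}
Let $|U_v|=u\geq p^3$. If $p=3$, assume also that
\begin{enumerate}[label=\textup{(\alph*)}]
\item some involution $t\in H$ satisfies $|U_v:C_{U_v}(t)|\geq9$;
\item $v$ is a simple reflection, or has a reduced word ending in two noncommuting letters $s,s'$.
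\end{enumerate}
Then $X_v$ is tight.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plusone}, only $p=3$ and the lists $(2,b)$ and $(b,2)$ remain. The capacity condition gives $b\geq2u/3\geq5u/9+1$. It suffices to cover $F=BvB/B$ with one factor of size $2$ and one of size at most $5u/9$, in both orders.

The involution $t$ fixes at most $u/9$ points of $F$, so it has at most $5u/9$ orbits there. This settles $(2,b)$.

For $(b,2)$, we cover $F$ by at most $5u/9$ pairs from one $G$-orbit. If $v$ is a simple reflection, all pairs of distinct points of $F$ have the same relative position, and this is immediate. Otherwise $F$ is a disjoint union of translates of $Bss'B/B$. This cell has $|U_s|\geq3$ classes of $|U_{s'}|\geq3$ points each, and points in different classes have relative position $s'ss'$. If the cell has $N$ points, it is covered by $(N+1)/2\leq5N/9$ such pairs.
\end{proof}

\section{Classical and alternating groups}

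\begin{proposition}\label{prop:classical}
If $G$ is a simple classical group, then $G/B$ and $G$ are tight.
\end{proposition}

\begin{proof}
Since $B$ is solvable, it suffices to treat $G/B$. For $\SL_n(q)$, use Lemma~\ref{lem:projective} and induction on $n$.

The group $\Sp_{2m}(q)$ contains $\SL_2(q^m)$, whose projective line is tight. The stabilizer of a point of this line induces a regular cyclic group on the $\F_q$-points inside it. So the projective points form a tight $\Sp_{2m}(q)$-set, and induction on $m$ settles the symplectic groups.

Next consider the following groups, with $m\geq3$ in the orthogonal cases and $q$ arbitrary. Their relative Weyl group is $W(B_m)$, with simple reflections $s_1,\ldots,s_m$ and $\langle s_1,\ldots,s_{m-1}\rangle=S_m$. Put $v_i=s_{m-i+1}\cdots s_m$.
\[
\begin{array}{c|cccc}
G&\SU_{2m}(q)&\SU_{2m+1}(q)&\Omega^-_{2m+2}(q)&\Omega_{2m+1}(q)\\ \hline
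|U_{v_i}|&q^{2i-1}&q^{2i+1}&q^{i+1}&q^i
\end{array}
\]
Let $P$ be the parabolic subgroup belonging to $S_m$. The set $P/B$ is tight by the linear case. By \cite[Lemma~4.1]{Yang}, the products $v_1^{\varepsilon_1}\cdots v_m^{\varepsilon_m}$ with $\varepsilon_i\in\{0,1\}$ are length-additive and are the minimal representatives of $W/S_m$. In terms of signed permutations, $\varepsilon_i$ records the sign of the value $m-i+1$. Thus $|G/P|=\prod_i|X_{v_i}|$, and Lemma~\ref{lem:split} with $K=B$ gives $\wt(G/P)\leq\prod_i\wt(X_{v_i})$.

Lemma~\ref{lem:twocell} applies whenever the exponent in the table is at least $3$. Indeed, (b) is clear. For (a), put $j=m-i+1$. The group $U_{v_i}$ is the product of the root groups for $e_j-e_l$ with $l>j$, and the root group in direction $e_j$. In the unitary case, let $t$ be $-1$ on the $j$th hyperbolic plane and $1$ on its orthogonal complement. In the orthogonal case, do the same with the $j$th and $(j+1)$st planes together. In both cases $t\in H$ and $|U_{v_i}:C_{U_{v_i}}(t)|\geq q^2$.

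For $\SU_{2m}(q)$ and $\Omega^-_{2m+2}(q)$, the remaining factor $X_{v_1}$ is a projective line, and is tight. For $\Omega_{2m+1}(q)$, treat the first two factors together. The set
\[
\Delta=B\{1,v_3\}\cdots\{1,v_m\}P/P
\]
corresponds to the sign patterns in which $m-1$ and $m$ are positive. It is therefore invariant under the minimal parabolic $P'$ belonging to $s_{m-1}$. If $P''$ is the parabolic belonging to $\{s_{m-1},s_m\}$, then $G/P=P''\Delta$. The isomorphism $B_2\cong C_2$ identifies $P''/P'$ with the $(q+1)(q^2+1)$ projective points for $\Sp_4(q)$, a tight set. Hence $G/P$ is tight in all four cases.

Finally let $G=\Omega^+_{2m}(q)$ with $m\geq4$, and let $G/P$ be one family of maximal totally singular subspaces. Intersection with the hyperplane perpendicular to a nonsingular vector identifies this family with the maximal totally singular subspaces for the subgroup $\Omega_{2m-1}(q)$. So $G/P$ is tight by the preceding paragraph, and $P/B$ is tight by the linear case. The orthogonal groups of smaller dimension are isomorphic to groups already considered.
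\end{proof}

\begin{proposition}\label{prop:alternating}
The alternating and Mathieu groups are tight. Moreover, let $n\geq7$, let $2^a\leq n<2^{a+1}$, and let $R$ be a Sylow $2$-subgroup of $\Alt(2^a)$. Then $\Alt(n)/R$ is tight, and the conjugacy class of $R$ is invariant under all automorphisms of $\Alt(n)$.
\end{proposition}

\begin{proof}
If some element of a transitive group has one cycle, or two cycles of equal length, then a point stabilizer has a transversal which is a box. Such an element exists in the natural action of each alternating or Mathieu group \cite{Atlas}. The first assertion follows by induction, using $M_{10}=\Alt(6).2$ and $M_{21}=\PSL_3(4)$. For alternating groups it is due to \cite{KL94}.

The perfect matchings on $2k$ points form a tight $\Alt(2k)$-set: choose partners successively by cycles of lengths $2k-1,2k-3,\ldots,3$. The stabilizer of a matching induces $S_k$ on its pairs. Starting from $2^a$ points, match the points, then the pairs, and so on. This chain ends in a Sylow $2$-subgroup. The last assertion holds because $R$ is normalized by a transposition.
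\end{proof}

\section{Exceptional groups}

\begin{proposition}\label{prop:ree}
If $G$ is a simple group ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$, then $G/B$ and $G$ are tight.
\end{proposition}

\begin{proof}
In the first two cases $G/B=X_s$ for the unique simple reflection $s$, and Lemma~\ref{lem:twocell} applies. For ${}^2G_2(q)$, note that $|U|=q^3$ and that the involution in $H$ has centralizer of order $q$ in $U$. In the third case $q\geq8$, the group $W=\langle s,t\rangle$ is dihedral of order $16$, and
\[
W=\{1,s\}\{1,ts\}\{1,tsts\}\{1,t\}
\]
with lengths adding. Apply Lemmas~\ref{lem:twocell} and~\ref{lem:split}.
\end{proof}

For the families \eqref{eq:seven} we first allow a small loss. Put $\sigma=\frac{q}{q-1}(1+2q^{-4})$.

\begin{lemma}\label{lem:loss}
Each group in \eqref{eq:seven}, with $q$ arbitrary, has a maximal parabolic $P$ such that $\wt(G/P)\leq\delta_0|G/P|$ and $\wt(G/B)\leq\delta|G/B|$, where
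\[
\begin{array}{c|ccc}
&E_8(q)&E_7(q)&\text{other types}\\ \hline
\delta_0&\sigma^6&\sigma^4&(1+1/q)^{15}\\
\delta&\sigma^{10}&\sigma^4&(1+1/q)^{15}
\end{array}
\]
\end{lemma}

\begin{proof}
Outside types $E_7$ and $E_8$, choose $P$ with Weyl subgroup of type $A_1$, $B_3$ or $D_5$, according as $W$ has type $G_2$, $F_4$ or $E_6$. Then $P/B$ is tight by Section~4. The longest minimal coset representative has a reduced word $s_1\cdots s_\ell$ with $\ell\leq16$. Each $X_{s_i}$ is a projective line with $q_i+1$ points, where $q_i\geq q$. The subword property and Lemma~\ref{lem:split} give $\wt(G/P)\leq\prod_i(q_i+1)$. The cells of $s_1\cdots s_\ell$ and $s_2\cdots s_\ell$ together contain $(q_1+1)q_2\cdots q_\ell$ points. This gives the last column.

For $E_7$ and $E_8$ we use larger steps. Consider the quadric of singular points for $\Omega^+_{2m}(q)$, where $m\in\{5,7\}$, and let $E$ be a maximal totally singular subspace. Since $m$ is odd, a scalar multiple of a Singer generator of $\GL(E)$ has square determinant, and so extends to an element of $\Omega^+_{2m}(q)$. Its first $(q^m-1)/(q-1)$ powers form a progression $Z$ which is transitive both on the points of $E$ and on the points of the quotient by $E$. The singular points above one point of that quotient form an orbit $F$ of the unipotent radical, of size $q^{m-1}$. So the quadric is $Z(F\cup\{z\})$ for any point $z$ of $E$. By Lemma~\ref{lem:plusone}, its weight is at most $\sigma q^{2m-2}$.

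Use Bourbaki's numbering, and let $P$ be the parabolic associated with the highest root $\lambda$. The cells of $G/P$ are indexed by $\mu\in W\lambda$. Let $\Delta_\mu$ be the union of the cells below or equal to that of $\mu$ in the Bruhat order. Thus $\Delta_\lambda$ is a point and $\Delta_{-\lambda}=G/P$. Suppose that $\mu$ is dominant for a set $J$ of simple roots, and let $J'\subseteq J$ consist of those orthogonal to $\mu$. Then $\Delta_\mu$ is $P_{J'}$-invariant and $P_J\Delta_\mu=\Delta_{w_J\mu}$, where $w_J$ is the longest element of $W_J$. Hence
\[
\wt(\Delta_{w_J\mu})\leq\wt(P_J/P_{J'})\,\wt(\Delta_\mu).
\]
In type $E_7$, take $J$ successively equal to $\{1,\ldots,5\}$, $\{2,\ldots,6\}$, $\{7\}$, $\{2,\ldots,6\}$, $\{1,\ldots,5\}$. In terms of fundamental weights, $\mu$ runs through
\[
\varpi_1,\quad\varpi_6-\varpi_1,\quad2\varpi_7-\varpi_6,\quad\varpi_6-2\varpi_7,\quad\varpi_1-\varpi_6,\quad-\varpi_1 .
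\]
The steps are four quadrics with $m=5$ and one projective line, so $\wt(G/P)\leq\sigma^4(q^{33}+q^{32})$.

In type $E_8$, the set $J=\{2,\ldots,8\}$ takes $\varpi_8$ to $\varpi_1-\varpi_8$, the highest root of $E_7$. The five steps above take this to its negative, and $J=\{2,\ldots,8\}$ then takes that to $-\varpi_8$. The two new steps are quadrics with $m=7$, so $\wt(G/P)\leq\sigma^6(q^{57}+q^{56})$.

In both cases the bracket counts the points of the two largest cells. The Levi subgroups have types $D_6$ and $E_7$ respectively, which gives the values of $\delta$.
\end{proof}

In each of the simple groups \eqref{eq:seven}, the torus $H$ contains a cyclic subgroup $Z$ of order $q-1$, coming from a long root subgroup $\SL_2(q)$. This subgroup pays for the loss.

\begin{proposition}\label{prop:exceptional}
The groups \eqref{eq:seven} with $q>100$ are tight.
\end{proposition}

\begin{proof}
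Here $\delta<1.16$ and $n=|G/B|\leq(1+1/q)^{120}|U|<4|U|$. Let $\bb$ be reduced with $\kappa(\bb)>|G|$, and put $b=b_h$. If $b\geq n$, let $b$ carry a right transversal for $B$, and use the tightness of $B$. So assume $b<n$.

We claim that there are an integer $1\leq s\leq15$, a set $A\subseteq U$ and a box $U'$ of volume $v'$ such that
\[
U\subseteq U'A,\qquad s|A|\leq b,\qquad s|U|/v'\geq\tfrac43\,y(b).
\]
If $b\leq15$, take $s=b$, $A=\{1\}$ and $U'=U$. Otherwise cut the box $U$ from the right by $\lfloor b/8\rfloor$, and replace this by the minimal cut, by $b'$ say, which leaves the same lengths. Lemma~\ref{lem:box} gives
\[
b/8\geq b'\geq|U|/v'\geq y(\lfloor b/8\rfloor)>b/16,\qquad |U|/v'\geq3b'/4 .
\]
Then $s=\lfloor b/b'\rfloor$ lies between $8$ and $15$, and $sb'\geq\frac89(b+1)$. The claim follows.

Write $H=H'Z$, with $H'$ a box of volume $|H|/(q-1)$. Write $Z=Z'R$, with $Z'$ and $R$ progressions of lengths $\lceil(q-1)/s\rceil$ and $s$. Since $H$ normalizes $U$,
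\[
B=H'Z'UR\subseteq(H'Z'U')(AR).
\]
Take $AR$ as the last factor. We have
\[
\wt(G/B)\,\wt(H'Z'U')\leq\delta\Bigl(1+\frac{14}{q-1}\Bigr)\frac{v'}{s|U|}\,|G|\leq\frac{|G|}{y(b)},
\]
because $1.16\cdot1.14<4/3$. By Lemma~\ref{lem:split}, the other entries split into a list covering $G/B$ and a list covering $H'Z'U'$. Hence $\bb$ covers $G$.
\end{proof}

\section{Absorbing bounded quotients}

In this section $m$ is a fixed positive integer. Implied constants, and the meaning of ``large'', depend only on $m$.

\begin{lemma}\label{lem:few}
Let $V\leq G$ be large and let $T\subseteq G$ with $1\leq|T|\leq m$. If a reduced list of capacity greater than $|V|$ does not cover $TV$, then $h=O(\log\log|V|)$, and its largest entry is at least $(|V|/2)^{1/h}$. In particular, that entry tends to infinity with $|V|$.
\end{lemma}

\begin{proof}
Since $b\geq\frac43y(b)$ for $b\geq2$, we have $\prod_ib_i>(4/3)^h|V|/2$. This gives the bound on the largest entry. Suppose that $h>m$. If one of the first $m$ entries is at least $m$, let the first such entry carry $T$ and discard the earlier ones. Otherwise use the first $m$ entries to cover $T$. In either case the remaining list has product at least $\prod_ib_i/(2m^m)$ and does not cover $V$. Lemma~\ref{lem:greedy} now gives $(4/3)^h<4m^m\log|V|$.
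\end{proof}

\begin{lemma}\label{lem:subdirect}
Every large subgroup $G$ of a direct product of groups of order at most $m$ is tight.
\end{lemma}

\begin{proof}
Use induction on $m$; the case $m=1$ is vacuous. Write $G$ as a subdirect product of groups $G_1,\ldots,G_k$ of order at most $m$, with $k$ minimal. Then $k$ is large, and each $M_i=G\cap G_i$ is a nontrivial normal subgroup of both $G$ and $G_i$. Let $N=\prod_iM_i$. Since $G/N$ embeds in $\prod_iG_i/M_i$, it is either tight or of bounded order. In the first case it suffices to treat $N$ in place of $G$. So we may assume that $|G:N|=O(1)$.

Suppose that a reduced list of capacity greater than $|G|$ fails to cover $G$. After lowering entries, we may assume that its capacity is at most $2|G|$. Let $b_j$ be a largest entry. Lemma~\ref{lem:few} gives
\[
\prod_{i\neq j}mb_i\leq(2m)^h\,\frac{2|G|}{b_j}\leq|N| .
\]
We can therefore choose, for $i\neq j$, products $N_i$ of disjoint sets of the factors $M_1,\ldots,M_k$, with $b_i\leq|N_i|<mb_i$. By Lemma~\ref{lem:two}, write $N_i=A_iR_i$ for $i<j$ and $N_i=R_iA_i$ for $i>j$, where $|A_i|\leq b_i$ and $|R_i|\leq|N_i|/y(b_i)$. Let $T$ be a transversal for $\prod_{i\neq j}N_i$ in $G$, and put
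\[
A_j=\Bigl(\prod_{i<j}R_i\Bigr)T\Bigl(\prod_{i>j}R_i\Bigr).
\]
The $N_i$ are normal and commute with one another, so $A_1\cdots A_h=G$. Also $|A_j|\leq|G|/\prod_{i\neq j}y(b_i)<b_j+1$. This is a contradiction.
\end{proof}

Call a normal subgroup $V$ of $G$ \emph{$m$-absorbing} if $\wt(TV)\leq m|V|$ for every $T\subseteq G$ with $1\leq|T|\leq m$. To prove this we place $T$ inside a large factor. The difficulty is that the elements of $T$ then conjugate the later factors in different ways.

\begin{lemma}\label{lem:abelian}
Every large elementary abelian normal subgroup $V$ is $m$-absorbing.
\end{lemma}

\begin{proof}
Write $V=\F_p^d$ additively, and fix a large constant $\Lambda_0$. Let $\bb$ be reduced with $\kappa(\bb)>m|V|$. By Lemma~\ref{lem:few}, we may assume that some $b_j\geq m\Lambda_0$. Start with $Y_1=\prod_{i<j}y(b_i)$ and $Y_2=\prod_{i>j}y(b_i)$. Decrease these real numbers if necessary, keeping them at least $1$, so that $\Lambda=|V|/(Y_1Y_2)$ satisfies
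\[
\Lambda\geq\Lambda_0,\qquad m\Lambda<b_j+1 .
\]
For $\nu=1,2$, let $p^{a_\nu}s_\nu$ be the largest integer of this form below $2Y_\nu$, where $a_\nu\geq0$ and $1\leq s_\nu<p$. Then $p^{a_\nu}(s_\nu+1)\geq2Y_\nu$. With $k=d-a_1-a_2$, we obtain
\begin{equation}\label{eq:Lambda}
\frac{4p^k}{(s_1+1)(s_2+1)}\leq\Lambda<\frac{4p^k}{s_1s_2}.
\end{equation}
In particular $k\geq1$. Choose subspaces $V_\nu$ of dimension $a_\nu$ and vectors $e_\nu\notin V_\nu$, and put
\[
X_\nu=V_\nu+\{0,\ldots,s_\nu-1\}e_\nu .
\]
By Lemma~\ref{lem:box}, the entries before $b_j$ cover $X_1$, and those after $b_j$ cover $\gamma X_2$ for every $\gamma\in\GL(V)$.

We show that, for uniformly random $\gamma$, with probability $1-O(\Lambda^{-1/2})$ the space $V$ is covered by at most $\Lambda$ translates of $X_1+\gamma X_2$. This suffices. Indeed, each $t\in T$ acts linearly on $V$ by conjugation, so for some $\gamma$ the assertion holds for all the maps $t\gamma$ at once. In multiplicative notation, $Vt=X_1D_tt(\gamma X_2)$ with $|D_t|\leq\Lambda$, and we take $A_j=\bigcup_tD_tt$.

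By counting common lines, a random subspace of dimension $d_2$ meets a fixed one of dimension $d_1$ nontrivially with probability at most $p^{d_1+d_2-d}/(p-1)$. If $k\geq2$, the spaces $V_1+\langle e_1\rangle$ and $\gamma(V_2+\langle e_2\rangle)$ are therefore independent, except with probability at most $2p^{1-k}\leq2p^{-k/2}<4\Lambda^{-1/2}$. When they are independent, $p^{k-2}\lceil p/s_1\rceil\lceil p/s_2\rceil$ translates suffice. This number is at most $\Lambda$ by \eqref{eq:ceil} and \eqref{eq:Lambda}.

Let $k=1$, and put $N=p/(s_1s_2)>\Lambda/4$. Except with probability at most $2/(p-1)$, the space $V_1+\gamma V_2$ is a hyperplane containing neither $e_1$ nor $\gamma e_2$. Condition on this event and factor out the hyperplane. We must cover $\F_p$ by translates of
\[
\{0,\ldots,s_1-1\}+\xi\{0,\ldots,s_2-1\},
\]
where $\xi$ is uniform in $\F_p^\times$. If $s_1=1$ or $s_2=1$, then \eqref{eq:ceil} suffices. Otherwise $\Lambda\geq16N/9$ by \eqref{eq:Lambda}. Consider the plane lattice
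\[
\mathcal L=\{(x_1/s_1,x_2/s_2):x_1,x_2\in\mathbb Z,\ x_1+\xi x_2\equiv0\pmod p\},
\]
of covolume $N$. A nonzero vector of length at most $12$ has $0<|x_\nu|\leq12s_\nu<p$ for both $\nu$, and it determines $\xi$. So such a vector exists with probability $O(1/N)$.

If there is none, take a rectangular fundamental domain for $\mathcal L$ having a shortest vector as one side. The other side is at least $\sqrt3/2$ times as long, so both sides exceed $10$. The rectangle meets at most $(1+2\sqrt2/10)^2N<16N/9$ half-open unit squares of the integer grid. Each square accounts for one translate, so at most $\Lambda$ translates cover $\F_p$.
\end{proof}

\begin{lemma}\label{lem:series}
For every $n_1$ there is $n_2=n_2(m,n_1)$ with the following property. Let $V=V_0>\cdots>V_l=1$ be normal subgroups of $G$, with $|V|\geq n_2$. Suppose that every factor $V_i/V_{i+1}$ is tight, and that every factor of order at least $n_1$ is $m$-absorbing in $G/V_{i+1}$. Then $V$ is $m$-absorbing. In particular, every large solvable normal subgroup is $m$-absorbing.
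\end{lemma}

\begin{proof}
If some factor $V_i/V_{i+1}$ is $m$-absorbing, apply Lemma~\ref{lem:split} to $V/V_i$, $TV_i/V_{i+1}$ and $V_{i+1}$, in that order.

Otherwise all factors have order less than $n_1$. Let $\bb$ be reduced with $\kappa(\bb)>m|V|$. By Lemma~\ref{lem:few}, assume that $b_j\geq mn_1$. Put $Y_1=\prod_{i<j}y(b_i)$ and $Y_2=\prod_{i>j}y(b_i)$. Let $r$ be least with $|V:V_r|\geq Y_1$, or let $r=l$ if there is no such index. Put
\[
c=\max\{1,\lfloor|V:V_r|/Y_1\rfloor\}\leq n_1,\qquad c'=\max\{1,\lfloor|V_r|/Y_2\rfloor\}.
\]
The list $(b_1,\ldots,b_{j-1},c)$ covers $V/V_r$, and $(c',b_{j+1},\ldots,b_h)$ covers $V_r$. Placing $T$ between the two coverings covers $TV$. If $c'=1$, then $cmc'\leq mn_1\leq b_j$. If $c'>1$, then $r<l$ and $cmc'\leq m|V|/(Y_1Y_2)<b_j+1$.

For solvable $V$, use a chief series of $G$ and Lemma~\ref{lem:abelian}.
\end{proof}

By the classification and Sections~4 and~5, every simple group outside $\Scal$ is tight. Together with Lemma~\ref{lem:subdirect}, this shows that
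\begin{equation}\label{eq:powers}
\text{all but finitely many direct powers of simple groups are tight.}
\end{equation}

\begin{lemma}\label{lem:nonabelian}
Every large normal subgroup $V\cong L^d$, with $L$ nonabelian simple, is $m$-absorbing.
\end{lemma}

\begin{proof}
Let $\bb$ be reduced with $\kappa(\bb)>m|V|$, and put $\ell=\log|V|$. We may assume that the conclusions of Lemma~\ref{lem:few} hold, so $h=O(\log\ell)$. The elements of $T$ may be changed within their cosets of $V$. By the Frattini argument, we can thus make $T$ normalize $R^d$, for any one subgroup $R\leq L$ whose conjugacy class is invariant under all automorphisms.

\emph{Case 1: $d\geq(\log\ell)^3$.} Let $E$ be generated by the central involutions of a Sylow $2$-subgroup of $L$, and let $T$ normalize $E^d$. Let $j$ be the last index with $b_j\geq2m^2$, and put $a=\sum_{i>j}\lfloor\log_2b_i\rfloor$. The entries after $b_j$ cover every elementary abelian group of order $2^a$, and $2^a\geq\prod_{i>j}y(b_i)$. Choose $c$ with $m<2^c\leq2m$, and put $r=a+c=O(\log\ell)$.

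Take $E_0<E$ of index $2$, and let $K=E_0^r\times E^{d-r}$. There is a subgroup $F\leq E^d$ of order $2^a$ with $tFt^{-1}\cap K=1$ for all $t\in T$. To find it, add generators one at a time. At each step the forbidden elements lie in at most $m$ subgroups of index at least $2^c$, which cannot cover $E^d$. Thus $E^d=KD_ttFt^{-1}$ for suitable sets $D_t$ of size $2^c$.

Let $X\subseteq L^r$ be the product of a left transversal for $E^r$ with $E_0^r$. Then $|X|=|L|^r/2^r$. Since $XL^{d-r}K=XL^{d-r}$ and $XL^{d-r}E^d=V$, we have
\[
TV=X\,L^{d-r}\,D\,F,\qquad D=\bigcup_{t\in T}D_tt,\qquad |D|\leq2^cm\leq b_j .
\]
Now $\log|X|\leq r\ell/d=O(\ell/(\log\ell)^2)$, whereas the logarithm of the largest entry is at least a constant times $\ell/\log\ell$. Let that entry, whose index is at most $j$, carry $X$, and let $b_j$ carry $D$. This is possible even when the two entries coincide. By \eqref{eq:carry}, what remains of $(b_1,\ldots,b_j)$ has capacity greater than
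\[
\frac{m|V|}{2^a\,|X|\,2^cm}=|L|^{d-r}.
\]
By \eqref{eq:powers} it covers $L^{d-r}$, using subsets of that group. These commute with $X$, so $\bb$ covers $TV$.

\emph{Case 2: $d<(\log\ell)^3$.} Then $L$ is large, so $L$ and $V$ are tight. Suppose first that $L$ is not in the families \eqref{eq:seven}. Let $R$ be a Borel subgroup, or the $2$-subgroup in Proposition~\ref{prop:alternating}, and let $T$ normalize $R^d$. The set $V/R^d$ is tight, and $R^d$ is large and solvable. By Lemma~\ref{lem:series}, applied in its normalizer, $\wt(TR^d)\leq m|R|^d$. Lemma~\ref{lem:split} gives $\wt(TV)\leq m|V|$.

Now let $L$ belong to \eqref{eq:seven}. Since $\ell\leq248\,d\log q$, we have $d/q\to0$ as $|V|\to\infty$. Hence, with $\delta$ as in Lemma~\ref{lem:loss},
\[
\delta^d\Bigl(1+\frac m{q-1}\Bigr)\leq\frac43 .
\]
If $b=b_h\geq m$, let $b$ carry $T$ and use $TV=VT$. Assume $b<m$, and let $T$ normalize $U^d$, and hence $B^d$. A cyclic subgroup of order $q-1$ gives $H^d=XA$, where $|A|\leq b$ and $X$ is a box of volume at most $(1+m/(q-1))|H|^d/b$. Then $B^dT=(TU^d)XA$, and Lemma~\ref{lem:series} gives
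\[
\wt(V/B^d)\,\wt(TU^d)\,\wt(X)\leq\frac{4m|V|}{3b}\leq\frac{m|V|}{y(b)} .
\]
Take $A$ as the last factor and apply Lemma~\ref{lem:split} to the other entries.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By the classification, Lemma~\ref{lem:box} and Propositions~\ref{prop:classical}, \ref{prop:alternating}, \ref{prop:ree} and~\ref{prop:exceptional} cover all simple groups outside $\Scal$. Tightness passes to extensions by Lemma~\ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:powers}, only finitely many characteristically simple groups fail to be tight, and all of them are nonabelian. Let $m_1$ bound the orders of their automorphism groups. Given $G$, let $V$ be the intersection of its normal subgroups of index at most $m_1$.

Every chief factor of $G$ below $V$ is tight. Otherwise its centralizer would have index at most $m_1$ and would contain $V$, forcing the factor to be abelian. In particular $V$ is tight.

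The quotient $G/V$ embeds in a direct product of groups of order at most $m_1$. By Lemma~\ref{lem:subdirect}, there is an absolute constant $m_2$ such that $G/V$ is tight if its order exceeds $m_2$. In that case $G$ is tight.

Otherwise put $m=|G:V|\leq m_2$. By Lemmas~\ref{lem:abelian} and~\ref{lem:nonabelian}, every sufficiently large chief factor below $V$ is $m$-absorbing. Lemma~\ref{lem:series} shows that $V$ is $m$-absorbing once $|V|\geq|G|/m_2$ exceeds an absolute constant. Taking $T$ to be a transversal for $V$ gives $\wt(G)\leq m|V|=|G|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Take a counterexample with $|G|$ minimal, and then $h$ minimal. Property $\Dcal_C$ passes from a normal subgroup and its quotient to the whole group \cite[Lemma~2.5]{Yang}. So $G$ is simple, and $G\in\Scal$.

Put $x_i=|G|^{\alpha_i}$. If $x_1<8$, we could take $A_1=\{1\}$ and use the shorter sequence $x_1x_2,x_3,\ldots,x_h$. Hence $x_1\geq8$. The list $b_1=\lfloor x_1\rfloor$, $b_i=\lfloor8x_i\rfloor$ $(i\geq2)$ does not cover $G$, and it satisfies
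\[
\kappa(\bb)>4^{h-1}|G|,\qquad\prod_ib_i\geq(8/9)^h8^{h-1}|G| .
\]
Lemma~\ref{lem:two} gives $h\geq3$.

Suppose that $h\geq4$. Then $\wt(G)>64|G|$, and Lemma~\ref{lem:greedy} gives $\log|G|>319$. The latter inequality forces $G$ to lie in \eqref{eq:seven} with $q\geq4$, and with $q\geq5$ outside type $E_8$. Lemma~\ref{lem:loss} then gives $\wt(G)<20|G|$, a contradiction.

Thus $h=3$. There is a proper subgroup $K$ of index $n\leq|K|$ such that
\begin{equation}\label{eq:K}
n\leq10^{20}\qquad\text{or}\qquad\wt(G/K)\leq16n .
\end{equation}
For the Monster, take the double cover of the Baby Monster, of index less than $10^{20}$ \cite{Atlas}. The other sporadic groups and the Tits group have order less than $10^{40}$, so Lev's theorem applies. For the groups \eqref{eq:seven}, take the parabolic in Lemma~\ref{lem:loss}. There $\delta_0\leq16$ if $q\geq5$, and also in types $E_7$ and $E_8$ if $q\geq3$. In the remaining cases the index is less than $2^{59}$, the largest occurring for $E_8(2)$.

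Every list $(c_1,c_2,c_3)$ of capacity greater than $16|K|$ covers $K$. Indeed, if $c_2$ or $c_3$ is at most $7$, delete it and use Lemma~\ref{lem:two}. Otherwise choose three reals, each at least $1$ and with product $|K|$, which are less than $c_1+1$, $(c_2+1)/8$ and $(c_3+1)/8$ respectively, and use property $\Dcal_8$ for $K$. It follows that $b_1,b_3<n$, since otherwise one of these entries could carry a transversal for $K$.

Put $c=\lfloor|K|/y(b_3)\rfloor\geq1$. The list $(c,b_3)$ covers $K$ by Lemma~\ref{lem:two}. Moreover $(b_1+1)(b_2+1)>32nc$, so $b_2\geq c$. It suffices to show that $(b_1,\lfloor b_2/c\rfloor)$ covers $G/K$. Its entries $a\leq a'$ satisfy $a<n$ and $(a+1)(a'+1)>32n$. By \eqref{eq:K}, we may assume that $n\leq10^{20}$. If $a^2\geq n\log n$, the first part of Lemma~\ref{lem:greedy} applies. Otherwise $\log a<25$, so $(1+\log a)(1+1/a)<27$ and
\[
a'>\frac{32n}{a+1}-1\geq\frac{27n}{a+1}+4>1+\frac{n(1+\log a)}a .
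\]
The second part of Lemma~\ref{lem:greedy} applies, and this final contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} L. Babai and P. Erd\H{o}s, \emph{Representation of group elements as short products}, Ann. Discrete Math. \textbf{12} (1982), 27--30.

\bibitem{BGKL} L. Babai, A. G\'al, P. G. Kimmel and S. V. Lokam, \emph{Communication complexity of simultaneous messages}, SIAM J. Comput. \textbf{33} (2003), 137--166.

\bibitem{Bergman} G. M. Bergman, \emph{A note on factorizations of finite groups}, J. Iranian Math. Soc. \textbf{1} (2020), 157--161.

\bibitem{Carter} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{Kabenyuk} M. Kabenyuk, \emph{On $pmp$-factorizations of finite groups}, arXiv:2612.34398.

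\bibitem{KL92} G. Kozma and A. Lev, \emph{Bases and decomposition numbers of finite groups}, Arch. Math. \textbf{58} (1992), 417--424.

\bibitem{KL94} G. Kozma and A. Lev, \emph{On $h$-bases and $h$-decompositions of the finite solvable and alternating groups}, J. Number Theory \textbf{49} (1994), 385--391.

\bibitem{LT} M. Larsen and P. H. Tiep, \emph{A refined Waring problem for finite simple groups}, Forum Math. Sigma \textbf{3} (2015), e6; numbering as in arXiv:1312.4998.

\bibitem{Lev} A. Lev, \emph{On large subgroups of finite groups}, J. Algebra \textbf{152} (1992), 434--438.

\bibitem{Rohrbach} H. Rohrbach, \emph{Anwendung eines Satzes der additiven Zahlentheorie auf eine gruppentheoretische Frage}, Math. Z. \textbf{42} (1937), 538--542.

\bibitem{Yang} Y. Yang, \emph{Rohrbach's conjecture for finite groups}, arXiv preprint, November 2026.

\end{thebibliography}

\end{document}
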